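\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\ghat}{\hat{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vir}{\operatorname{Vir}}
\newcommand{\kp}{\varkappa}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\partial}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}
\newcommand{\cL}{\mathcal L}
\newcommand{\bV}{\mathbb V}
\newcommand{\hF}{\hat{\mathbb F}_\varkappa}
\newcommand{\tF}{\tilde{\mathbb F}_\varkappa}
\newcommand{\hP}{\hat{\mathbf F}_\varkappa}
\newcommand{\tP}{\tilde{\mathbf F}_\varkappa}

\begin{document}

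\title[Modified regular representations and a screening operator]
{Modified regular representations\\ of affine and Virasoro algebras:\\ a short proof using a screening operator.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Styrkas proved that the modified regular representations of $\widehat{\mathfrak{sl}}(2,\C)$ and of the Virasoro algebra are vertex operator algebras. For irrational values of the parameter they determined the bimodule structure and the semi-infinite cohomology rings. We give a short proof of these results. The Peter--Weyl subalgebra of the Virasoro representation is exhibited as the kernel of one screening operator, whose current is a Bessel series. The same operator, together with a change of variables in the BRST complex, yields the cohomology. The proof needs no Drinfeld--Sokolov reduction, spectral sequences or differential equations for correlation functions.
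\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction.}

Let $G=SL(2,\C)$ and $\g=\mathfrak{sl}(2,\C)$. By the Peter--Weyl theorem, the algebra of regular functions on $G$ is the bimodule
\begin{equation}\label{PW}
\mathfrak R(G)\cong\bigoplus_{\lambda\ge0}E_\lambda\ot E_\lambda,
\end{equation}
where $E_\lambda$ is the simple $\g$-module of dimension $\lambda+1$. Inverting the lower left matrix entry $\zeta$ gives the algebra $\mathfrak R(G_0)$ of functions on the big Bruhat cell, which is no longer a semisimple bimodule. Frenkel and Styrkas \cite{FS} found an affine and a Virasoro version of the pair $\mathfrak R(G)\subset\mathfrak R(G_0)$. Their theorem has three parts.

The first part concerns all $\kp\ne0$. Two explicit Fock spaces $\hF$ and $\tF$ are vertex operator algebras (VOAs) of ranks $6$ and $26$. The former contains two commuting copies of $\ghat$, of levels $\pm\kp-2$. The latter contains two commuting copies of $\vir$, of central charges $\mathrm c(\pm\kp)$, where $\mathrm c(\kp)=13-6\kp-6/\kp$.

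For the second part let $\kp\notin\Q$, and let $\bV$ be either Fock space. For $\lambda\in\Z$ denote by $V_\lambda$ the simple module over the first copy, with highest weight $\lambda$ in the affine case and
$$\Delta(\lambda)=\frac{\lambda(\lambda+2)}{4\kp}-\frac\lambda2$$
in the Virasoro case. Define $\bar V_\lambda$ for the second copy by changing $\kp$ to $-\kp$. These modules are isomorphic to their contragredients, so we omit the duality signs of \cite{FS}. There are sub-bimodules $\bV^{(0)}\subset\bV^{(1)}\subset\bV$ with
\begin{equation}\label{filt}
\begin{gathered}
\bV^{(0)}\cong\bigoplus_{\lambda\in\Z}V_\lambda\ot\bar V_\lambda,\qquad
\bV/\bV^{(1)}\cong\bigoplus_{\lambda\ge0}V_{-\lambda-2}\ot\bar V_{-\lambda-2},\\
\bV^{(1)}/\bV^{(0)}\cong\bigoplus_{\lambda\ge0}\bigl(V_\lambda\ot\bar V_{-\lambda-2}\,\oplus\,V_{-\lambda-2}\ot\bar V_\lambda\bigr).
\end{gathered}
\end{equation}
Moreover, the two copies and the field $\zeta$ generate a vertex operator subalgebra
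\begin{equation}\label{sub}
\mathbf V\cong\bigoplus_{\lambda\ge0}V_\lambda\ot\bar V_\lambda,
\end{equation}
which is denoted by $\hP$ or $\tP$ according to the case.

The third part computes, again for $\kp\notin\Q$, the semi-infinite cohomology of the diagonal action, relative to the center. In both cases it is a commutative superalgebra:
\begin{equation}\label{coh}
\begin{aligned}
H^{\frac\infty2+\bullet}(\bV)&\cong H^\bullet(\g;\mathfrak R(G_0))\cong\C[\chi]\ot\textstyle\bigwedge[\theta,\eta],\\
H^{\frac\infty2+\bullet}(\mathbf V)&\cong H^\bullet(\g;\mathfrak R(G))\cong\C[\chi]\ot\textstyle\bigwedge[\omega].
\end{aligned}
\end{equation}
Here $\chi,\theta,\eta,\omega$ have cohomological degrees $0,1,1,3$, and $\C[\chi]$ is the representation ring of $G$.

The difficult case is the Virasoro one. In \cite{FS} its structure is deduced from the affine case by two-sided quantum Drinfeld--Sokolov reduction. Its cohomology is assembled from a spectral sequence and the computations of \cite{LZ,WZ}. Frenkel and Zhu \cite{FZ} later built $\tP$ from the Belavin--Polyakov--Zamolodchikov equations and hypergeometric identities. It can also be obtained by gluing tensor categories \cite{CKM}; see \cite{MY} for $\kp=1$. It is the chiral universal centralizer of \cite{Ar}, whose free field realization was studied in \cite{BN} and derived for all groups, again by reduction, in \cite{Fu}. The algebra $\hP$ is the algebra of chiral differential operators on $G$ \cite{AG,GMS,Z}.

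We work directly in the Fock spaces. The main step is to write down a derivation $S$ of $\tF$, with values in a module, whose kernel is $\tP$. This shows that $\tP$ is a subalgebra. It also shows that $\tF/\tP$ has only positive conformal weights, so that the cohomology of this quotient can be read off. The cohomology of $\tF$ is found by dividing the ghost field by $\zeta$, and one exact sequence finishes the proof. Besides standard free field constructions and $\mathfrak{sl}(2)$-theory, the only input is the structure \eqref{verma} of Verma modules at irrational $\kp$.

Several ingredients are borrowed. The formulas for the two actions, the filtration by powers of $\zeta$ and its splitting into blocks come from \cite{FS}; see also \cite{FP}. Our check of the commutation relations is a shortened form of theirs. The homotopy in Section \ref{s:affcoh} is that of the $G/G$ model \cite{AGSYS}. The change of variables in Section \ref{s:vircoh} is in substance the one used by Ishikawa and Kato \cite{IK} for the $c=1$ string; see also \cite{LR}. The element $\chi$ is Witten's ground ring generator \cite{Wi}, and its action on the vectors $T_\mu$ below is the tachyon module of \cite{KMS}. The two leading terms of $S$ are classical screening operators. We have not found $S$ itself, or this use of it, in the literature.

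Section 1 treats the group $G$ and Section 2 the affine algebra. Section 3 treats the Virasoro algebra; it shares Section \ref{s:conv} and an algebraic argument from Section \ref{s:affstr} with the affine case, but does not use $\hF$. The three parts of the theorem are proved in Theorems \ref{A1} and \ref{V1}, Theorems \ref{A2} and \ref{V2}, and Theorems \ref{A3} and \ref{V3}, respectively.

\section{Regular functions on $SL(2,\C)$ and on its big cell.}

\subsection{Polynomial realization}
We write the elements of $G_0$ as
$$\begin{pmatrix}x\zeta&-xy\zeta-\zeta^{-1}\\ \zeta&-y\zeta\end{pmatrix},
\qquad\text{so that}\quad \mathbb F:=\mathfrak R(G_0)=\C[x,y,\zeta^{\pm1}].$$
Under left translations the standard basis of $\g$ acts by
\begin{equation}\label{fin}
\be=-\dd_x,\qquad \bh=\zeta\dd_\zeta-2x\dd_x,\qquad
\bff=x^2\dd_x-x\zeta\dd_\zeta-\zeta^{-2}\dd_y .
\end{equation}
Right translations give the operators $\bar\be,\bar\bh,\bar\bff$ obtained by exchanging $x$ and $y$. In $\mathbf F:=\mathfrak R(G)\subset\mathbb F$, the $\lambda$-th summand of \eqref{PW} is generated by $\zeta^\lambda$. The trace is $\chi=(x-y)\zeta$.

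\subsection{Matrix elements}
The next theorem is not needed later. We include it because it is the finite-dimensional Peter--Weyl theorem of \cite{FS}.

Let $M$ be a module in category $\mathcal O$ with integral weights. Let $M^\star$ be its restricted dual, on which $\be,\bh,\bff$ act as the transposes of $\bff,\bh,\be$. Define
$$\Phi:M\ot M^\star\to\mathbb F,\qquad
\Phi(v\ot v')=\langle e^{-y\be}v',\,\zeta^{\bh}e^{-x\be}v\rangle .$$
This is a generating function for the numbers $\langle v',\bff^i\bh^j\be^lv\rangle$. Hence $\ker\Phi$ consists of the tensors whose matrix element vanishes on $\mathcal U(\g)$. Let $P_\lambda$ be the projective cover of the simple module of highest weight $\lambda$.

\begin{thm}
The map $\Phi$ is a homomorphism of bimodules, and
$\mathbb F=\bigoplus_{\lambda<0}\Phi(P_\lambda\ot P_\lambda^\star)$.
\end{thm}

\begin{proof}
Equivariance follows from $\zeta^\bh\bff=\zeta^{-2}\bff\zeta^\bh$ and
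$$e^{-x\be}\bh=(\bh+2x\be)e^{-x\be},\qquad e^{-x\be}\bff=(\bff-x\bh-x^2\be)e^{-x\be}.$$
Let $\psi\in\mathbb F$ be a monomial and $M=\mathcal U(\g)\psi\in\mathcal O$. Evaluation $\epsilon$ at $(x,y,\zeta)=(0,0,1)$ satisfies $\epsilon\bh=\epsilon\bar\bh$ and $\epsilon\bff=\epsilon\bar\be$. Since $\bar\bh$ is a scalar on $M$, the first identity gives $\epsilon\in M^\star$. The second gives
$\Phi(\psi\ot\epsilon)=\epsilon(e^{-y\bar\be}\zeta^\bh e^{-x\be}\psi)=\psi$.

The indecomposable projectives with integral weights are the $P_\lambda$ with $\lambda<0$ and the dominant Verma modules, which embed in them \cite[Ch.~3]{H}. So $M$ is a subquotient of a sum of $P_\lambda$ with $\lambda<0$, and $\psi$ is a sum of their matrix elements. The Casimir operator shows that the sum in the theorem is direct.
\end{proof}

\subsection{Cohomology of $\g$}

\begin{thm}\label{F3}
For the diagonal action, $H^\bullet(\g;\mathbb F)\cong\C[\chi]\ot\bigwedge[\theta,\eta]$ and $H^\bullet(\g;\mathbf F)\cong\C[\chi]\ot\bigwedge[\omega]$ as superalgebras.
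\end{thm}

\begin{proof}
Let $c^e,c^h,c^f$ be the basis of $\g^*$ dual to $\be,\bh,\bff$. In the Chevalley--Eilenberg complex we have $d\chi=0$, $dc^f=2c^hc^f$ and
$$d\zeta=2\zeta c^h-(x+y)\zeta c^f,\qquad dx=-c^e-2xc^h+(x^2-\zeta^{-2})c^f.$$
Hence $\theta=c^f/\zeta$ is closed, and $\theta,d\zeta,dx$ form an $\mathbb F$-basis of the $1$-cochains. As $\mathbb F=\C[\chi,x,\zeta^{\pm1}]$, the complex is the tensor product of $\C[\chi]\ot\bigwedge[\theta]$ and the algebraic de Rham complex of $\C\times\C^\times$. This proves the first claim, with $\eta=-d\zeta/\zeta$.

In particular $\mathbf F^\g=\C[\chi]$. Since $\mathbf F$ is a sum of finite-dimensional modules, its cohomology is $\mathbf F^\g\ot H^\bullet(\g)$, and $H^\bullet(\g)=\bigwedge[\omega]$; see \cite{CE}.
\end{proof}

\section{The modified regular representations of $\widehat{\mathfrak{sl}}(2,\C)$.}

\subsection{Vertex algebras: conventions and examples}\label{s:conv}
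We use \cite{FB,LL} for general facts. As in \cite{FS}, the weight spaces of a VOA may be infinite-dimensional and its weights unbounded below. We write $\dd$ for the translation operator and $uv$ for $u_{(-1)}v$; longer products are nested from the right. Two vectors \emph{commute} if their fields supercommute. On the right side of an operator product expansion all fields are taken at $w$.

Consider the lattice $\Z p\oplus\Z q$ with $(p,q)=1$ and $(p,p)=(q,q)=0$. Its vertex algebra has the subalgebra
$$\Pi=\bigoplus_{\lambda\in\Z}\Pi_\lambda,\qquad
\Pi_\lambda=\C[p_{-n},q_{-n}]_{n\ge1}\,\zeta^\lambda,\qquad \zeta^\lambda=e^{\lambda q}.$$
Here $[p_m,q_n]=m\delta_{m+n,0}$, $q_0=0$, $p_0=\lambda$ on $\Pi_\lambda$, and
\begin{equation}\label{vo}
\zeta^\lambda(z)=e^{\lambda q}z^{\lambda q_0}
\exp\Bigl(\lambda\sum_{n>0}\frac{q_{-n}}nz^n\Bigr)
\exp\Bigl(-\lambda\sum_{n>0}\frac{q_n}nz^{-n}\Bigr).
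\end{equation}
The vectors $q,\zeta^{\pm1}$ commute with one another, and $\dd\zeta^\lambda=\lambda q\zeta^\lambda$. We call the eigenvalue of $p_0$ the \emph{degree}; the word \emph{weight}, used alone, means conformal weight. The \emph{top component} of a nonzero vector is its nonzero component of largest degree.

For $\kp\ne0$ put
$$a=p+\kp q,\qquad \bar a=p-\kp q,\qquad \phi=\zeta^{-2}.$$
Then $a,\bar a$ are commuting Heisenberg fields of levels $2\kp,-2\kp$, and $\Pi_\lambda$ is the tensor product of their Fock spaces with $a_0=\bar a_0=\lambda$. Thus $\Pi$ is the space $\tF$ of \cite{FS}, and $\zeta^\lambda(z)$ is their $\mathbb Y(\lambda,z)$. In all that follows, exchanging barred and unbarred objects while changing $\kp$ to $-\kp$ is a symmetry; it fixes $p,q,\zeta$.

\begin{lem}\label{exact}
Let $C$ be a vertex operator superalgebra with an odd derivation $Q$, $Q^2=0$, whose conformal vector has the form $\mathcal T=Q\tau$. Then the cohomology of $C$, or of a weight-graded differential $C$-module, is that of the weight zero subcomplex. The vertex operators of $H(C)$ are constant, so $H(C)$ is a commutative associative superalgebra under $uv$.
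\end{lem}

\begin{proof}
Both $\mathcal T_0=[Q,\tau_{(1)}]$ and $\dd=[Q,\tau_{(0)}]$ act by zero on cohomology.
\end{proof}

\subsection{Bosonic realization}
Let $\hF$ be the tensor product of $\Pi$ and two $\beta\gamma$-systems, with $\beta(z)\gamma(w)\sim(z-w)^{-1}$ and likewise for $\bar\beta,\bar\gamma$. The Wakimoto currents \cite{Wa,FB}
$$\be=\gamma,\qquad \bh=2\beta\gamma+a,\qquad \bff^W=-\beta^2\gamma-\beta a-k\,\dd\beta$$
satisfy the relations of $\ghat$ at level $k=\kp-2$. Their Sugawara vector is
$$L^W=\frac{a^2}{4\kp}-\frac{\dd a}{2\kp}-(\dd\beta)\gamma .$$
The barred currents have level $\bar k=-\kp-2$. Set
$$\bff=\bff^W+\bar\gamma\phi,\qquad \bar\bff=\bar\bff^W+\gamma\phi .$$

\begin{thm}\label{A1}
Let $\kp\ne0$. The currents $\be,\bh,\bff$ and $\bar\be,\bar\bh,\bar\bff$ define commuting actions of $\ghat$ at levels $k$ and $\bar k$. The sum $\cL=L+\bar L$ of their Sugawara vectors makes $\hF$ a VOA of rank $6$.
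\end{thm}

\begin{proof}
The vectors $\gamma,\bar\gamma,\phi$ commute with one another, so only the terms linear in $\phi$ need checking. For the Wakimoto currents, $\phi$ is a highest weight vector with $\bh_0\phi=-2\phi$ and $\bff^W_0\phi=2\beta\phi$. The same holds for $\bar\gamma\phi$. Thus the products of $\be$ and $\bh$ with $\bff$ are correct. The simple poles of $\bff^W(z)(\bar\gamma\phi)(w)$ and $(\bar\gamma\phi)(z)\bff^W(w)$ cancel, so $\bff(z)\bff(w)\sim0$.

Next, $\gamma\phi=\be_{-1}\phi$. By the relations of $\ghat$, this vector is killed by $\be_n,\bh_n$ for $n\ge0$ and by $\bff^W_n$ for $n\ge2$, while
$$\bff^W_1\be_{-1}\phi=(k+2)\phi,\qquad
\bff^W_0\be_{-1}\phi=2\gamma\beta\phi-\bh_{-1}\phi=-a\phi .$$
These formulas and their barred versions give
$$\bff^W(z)(\gamma\phi)(w)\sim\frac{\kp\phi}{(z-w)^2}-\frac{a\phi}{z-w},\qquad
(\bar\gamma\phi)(z)\bar\bff^W(w)\sim\frac{-\kp\phi}{(z-w)^2}+\frac{\bar a\phi-\kp\dd\phi}{z-w}.$$
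The sum vanishes because $\bar a\phi-\kp\dd\phi=a\phi$. So the two actions commute.

Finally, $L=L^W+\kp^{-1}\gamma\bar\gamma\phi$ and $\bar L=\bar L^W-\kp^{-1}\gamma\bar\gamma\phi$. Hence
$\cL=pq-\dd q-(\dd\beta)\gamma-(\dd\bar\beta)\bar\gamma$,
a free field conformal vector of central charge $2+2+2$.
\end{proof}

The weights of $\hF$ are nonnegative. The weight zero subspace is the algebra $\mathbb F$, with $x=\beta$ and $y=\bar\beta$, and the zero modes act on it by \eqref{fin}.

\subsection{Bimodule structure for irrational $\kp$}\label{s:affstr}
Let $\kp\notin\Q$. To cover Section 3 as well, let $\fa$ be either $\ghat$ at level $k$ or $\vir$ at central charge $\mathrm c(\kp)$. An \emph{$\fa$-weight} is an eigenvalue of $L_0$, together with an eigenvalue of $\bh_0$ in the affine case. Let $M_\lambda$ be the Verma module with simple quotient $V_\lambda$. The following is classical; see \cite{KK} for $\ghat$ and \cite{FF} for $\vir$.
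\begin{equation}\label{verma}
\parbox{0.85\textwidth}{\itshape For $\lambda<0$ the module $M_\lambda$ is simple. For $\lambda\ge0$ its only nonzero proper submodule is isomorphic to $M_{-\lambda-2}$.}
\end{equation}

\begin{lem}\label{fock}
Let $F_\lambda$ be an $\fa$-module with the character of $M_\lambda$. If $\lambda\ge0$, assume that its highest weight vector generates a proper submodule $K_\lambda$. If $\lambda<0$, put $K_\lambda=0$. Then $F_\lambda\cong V_\lambda$ for $\lambda<0$, while $K_\lambda\cong V_\lambda$ and $F_\lambda/K_\lambda\cong V_{-\lambda-2}$ for $\lambda\ge0$. In both cases $F_\lambda/K_\lambda$ is a simple Verma module.
\end{lem}

\begin{proof}
The natural map $M_\lambda\to F_\lambda$ is injective if and only if it is surjective. For $\lambda<0$ it is injective by \eqref{verma}. For $\lambda\ge0$ it is not surjective, so its image is $V_\lambda$. Its cokernel then has the character of $M_{-\lambda-2}$, and the first case applies to it.
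\end{proof}

\begin{prop}\label{blocks}
Let $\fa\oplus\bar\fa$ act on a graded vector space $\bV=\bigoplus_{\lambda\in\Z}\bV_\lambda$. Assume that
\begin{enumerate}
\item[(i)] each $\bV_{\le\lambda}$ is a submodule, and $\bV_\lambda=\bV_{\le\lambda}/\bV_{<\lambda}\cong F_\lambda\ot\bar F_\lambda$, with both factors as in Lemma \ref{fock};
\item[(ii)] the highest weight vector $\zeta^\lambda\in\bV_\lambda$ of this quotient is a highest weight vector in $\bV$;
\item[(iii)] $L_0$ is locally finite on $\bV$.
\end{enumerate}
Then $\bV$ has a filtration \eqref{filt}, and the $\zeta^\lambda$ with $\lambda\ge0$ generate a submodule $\mathbf V$ of the form \eqref{sub}. Moreover:
\begin{enumerate}
\item[(a)] every nonzero element of $K_\lambda\ot\bar K_\lambda$ is the top component of an element of $\mathbf V$;
\item[(b)] if $\mathbf V'\supset\mathbf V$ is a subspace and all top components of its elements lie in the spaces $K_\lambda\ot\bar K_\lambda$, then $\mathbf V'=\mathbf V$.
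\end{enumerate}
\end{prop}

\begin{proof}
The eigenvalues of $L_0$ on $F_\lambda$ lie in the coset $\lambda(\lambda+2)/4\kp+\Q$, and these cosets are distinct for $\lambda\ge-1$. Grouping the generalized eigenspaces of $L_0$ by cosets splits $\bV$ into submodules $\bV(\lambda)$, $\lambda\ge-1$. We have $\bV(-1)\cong V_{-1}\ot\bar V_{-1}$, and for $\lambda\ge0$ an exact sequence
$$0\to N_\lambda\to\bV(\lambda)\xrightarrow{\ \pi\ }F_\lambda\ot\bar F_\lambda\to0,
\qquad N_\lambda\cong V_{-\lambda-2}\ot\bar V_{-\lambda-2}.$$

All vectors of $\mathcal U(\fa)\zeta^\lambda$ have the $\bar\fa$-weight of $\zeta^\lambda$. This $\bar\fa$-weight does not occur in $N_\lambda$, because $\bar V_{-\lambda-2}$ is a proper submodule of $\bar M_\lambda$. So $\pi$ is injective on $\mathcal U(\fa)\zeta^\lambda$, which is therefore isomorphic to $V_\lambda$. Likewise $\mathcal U(\bar\fa)\zeta^\lambda\cong\bar V_\lambda$. Hence $\zeta^\lambda$ generates a copy of $V_\lambda\ot\bar V_\lambda$, which $\pi$ maps isomorphically onto $K_\lambda\ot\bar K_\lambda$. This proves \eqref{sub} and (a).

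To get \eqref{filt}, let $\bV^{(0)}$ and $\bV^{(1)}$ be the sums of $\bV(-1)$ and, respectively, of the submodules
$$\pi^{-1}(K_\lambda\ot\bar K_\lambda)\cong N_\lambda\oplus(V_\lambda\ot\bar V_\lambda),
\qquad \pi^{-1}(K_\lambda\ot\bar F_\lambda+F_\lambda\ot\bar K_\lambda).$$
For (b), use (a) to remove top components one at a time. The process ends because $K_\lambda=0$ for $\lambda<0$.
\end{proof}

\begin{thm}\label{A2}
For $\kp\notin\Q$ the bimodule $\hF$ has a filtration \eqref{filt}. The vectors $\zeta^\lambda$, $\lambda\ge0$, generate a sub-bimodule $\hP$ of the form \eqref{sub}. It is the vertex operator subalgebra generated by the currents and $\zeta$.
\end{thm}

\begin{proof}
We check the hypotheses of Proposition \ref{blocks}. The terms with $\phi$ lower the degree, so (i) holds with $F_\lambda$ the Wakimoto module. Indeed, it has the character of $M_\lambda$, and \eqref{fin} gives $\bff_0^{\lambda+1}\zeta^\lambda=0$ for $\lambda\ge0$, so $\zeta^\lambda$ does not generate $\beta^{\lambda+1}\zeta^\lambda$. Condition (ii) holds since $\zeta^\lambda$ has weight zero and $\be_0\zeta^\lambda=\bar\be_0\zeta^\lambda=0$. For (iii), note that $L_0$ preserves the joint eigenspaces of $\cL_0,\bh_0,\bar\bh_0$ in degrees $\le\lambda$, and these are finite-dimensional.

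Let $\mathbf V'$ consist of the vectors killed by a power of $\bff_0$ and by a power of $\bar\bff_0$. Both operators are derivations, so $\mathbf V'$ is a vertex subalgebra. It contains the currents and $\zeta$, hence also $\cL$ and $\hP$. Since $\bff_0$ is injective on the Verma module $F_\lambda/K_\lambda$, and likewise for $\bar\bff_0$, the top components of $\mathbf V'$ lie in the spaces $K_\lambda\ot\bar K_\lambda$. By (b), $\mathbf V'=\hP$.
\end{proof}

In weight zero we have $\hP[0]=\mathbf F$, and the theorem gives the corresponding filtration of $\mathfrak R(G_0)$.

\subsection{Semi-infinite cohomology of $\ghat$}\label{s:affcoh}
Let $X_i,X^i$ be dual bases of $\g$ for the trace form. We write $X,\bar X$ for the two currents attached to $X\in\g$. The BRST complex \cite{FGZ} is obtained by tensoring with odd fields $b(X)$, $c^i$ of weights $1,0$, where $b(X_i)(z)c^j(w)\sim\delta_i^j(z-w)^{-1}$. Summing over repeated indices, its conformal vector is $\mathcal T=\cL-b(X_i)\dd c^i$. The differential is an odd derivation $Q$, which acts on the $c^i$ as the Chevalley--Eilenberg differential and satisfies
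$$Qv=\sum_{n\ge0}\frac{\dd^nc^j}{n!}\,(X_j+\bar X_j)_nv\quad(v\in\hF),\qquad
Qb(X)=X+\bar X+b([X,X_j])c^j .$$

\begin{thm}\label{A3}
The isomorphisms \eqref{coh} hold for $\hF$ and $\hP$.
\end{thm}

\begin{proof}
Put $I(X)=X-\bar X$. Since $k-\bar k=2\kp$,
$$QI(X)=c^jI([X_j,X])+2\kp(X_j,X)\,\dd c^j .$$
Apply $Q$ to $b(X_i)I(X^i)$. The terms $b([X_i,X_j])c^jI(X^i)$ and $-b(X_i)c^jI([X_j,X^i])$ cancel by invariance of the form. What remains is
$$Q\bigl(b(X_i)I(X^i)\bigr)=X_iX^i-\bar X_i\bar X^i-2\kp\,b(X_i)\dd c^i=2\kp\,\mathcal T.$$
So Lemma \ref{exact} applies to both complexes. Their weight zero parts are the Chevalley--Eilenberg algebras $\bigwedge\g^*\ot\mathbb F$ and $\bigwedge\g^*\ot\mathbf F$. Now use Theorem \ref{F3}.
\end{proof}

\section{The modified regular representations of the Virasoro algebra.}

\subsection{Bosonic realization}
In $\tF=\Pi$ take the Feigin--Fuchs vector and its barred version,
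$$L^F=\frac{a^2}{4\kp}+\frac{\kp-1}{2\kp}\,\dd a,\qquad
\bar L^F=-\frac{\bar a^2}{4\kp}+\frac{\kp+1}{2\kp}\,\dd\bar a .$$
They are commuting Virasoro vectors of central charges $\mathrm c(\pm\kp)$. For $L^F$, the vector $\zeta^\lambda$ is primary of weight $\Delta(\lambda)$, and the Fock space $F_\lambda$ of $a$ has the character of $M_\lambda$. The sum
$$\cL=L^F+\bar L^F=pq+\dd p-\dd q$$
is a conformal vector of central charge $26$, for which $\zeta^\lambda$ is primary of weight $-\lambda$. Set
$$L=L^F-\phi/\kp,\qquad \bar L=\bar L^F+\phi/\kp .$$

\begin{thm}\label{V1}
Let $\kp\ne0$. Then $L,\bar L$ are commuting Virasoro vectors of central charges $\mathrm c(\pm\kp)$, and $L+\bar L=\cL$ makes $\tF$ a VOA of rank $26$.
\end{thm}

\begin{proof}
The vector $\phi$ commutes with itself, and is primary of weight $1$ for both $L^F$ and $\bar L^F$. By skew-symmetry,
$$\phi(z)L^F(w)\sim\frac{\phi}{(z-w)^2}+\frac{(\dd-L^F_{-1})\phi}{z-w}\sim\bar L^F(z)\phi(w),$$
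and likewise $\phi(z)\bar L^F(w)\sim L^F(z)\phi(w)$. The second relation says that $L$ and $\bar L$ commute. The first gives
$$L^F(z)\phi(w)+\phi(z)L^F(w)\sim\frac{2\phi}{(z-w)^2}+\frac{\dd\phi}{z-w},$$
so $L$ is a Virasoro vector with the central charge of $L^F$. The claim for $\bar L$ follows by symmetry.
\end{proof}

\subsection{The screening operator}
From now on $\kp\notin\Q$. Let $\mathbb T_\mu$ be the Fock space of $p,q$ generated by a vector $T_\mu$ with $p_0=\mu$ and $q_0=1$. We let $\mu$ run over the two disjoint sets $\pm\kp+\Z$. Formula \eqref{vo}, with $e^{\lambda q}T_\mu=T_{\mu+\lambda}$, makes $\bigoplus_\mu\mathbb T_\mu$ a $\Pi$-module \cite{BDT}. We have
\begin{equation}\label{T}
\begin{gathered}
\cL_0T_\mu=T_\mu,\qquad \dd T_\mu:=\cL_{-1}T_\mu=(p_{-1}+\mu q_{-1})T_\mu,\\
\zeta^\lambda(z)T_\mu=z^\lambda(1+\lambda q_{-1}z+\cdots)T_{\mu+\lambda}.
\end{gathered}
\end{equation}
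Thus all weights are at least $1$. Let $\mathbb T$ be the completion in which each weight space is the direct product over $\mu$. It is again a $\Pi$-module, because a vector of degree $\lambda$ shifts $\mu$ by $\lambda$ and the weights are bounded below.

For $t\in\mathbb T$ of weight $1$, define a weight-preserving map
$$S_t:\Pi\to\mathbb T,\qquad S_tv=\sum_{j\ge0}\frac{(-\dd)^j}{j!}\,v_{(j)}t .$$
This is the operator $-t_{(0)}$ in the square-zero extension $\Pi\oplus\mathbb T$, which is a vertex algebra \cite[\S4.8]{LL}. So $S_t$ is a derivation. Consequently $\ker S_t$ is a vertex subalgebra, and $S_t$ is a homomorphism of $\ker S_t$-modules.

Write $S_\mu$ for $S_{T_\mu}$; it maps $\Pi_\lambda$ to $\mathbb T_{\mu+\lambda}$. From \eqref{T} we read off
\begin{equation}\label{val}
\begin{gathered}
S_\mu\zeta=S_\mu\cL=0,\qquad S_\mu p=\mu T_\mu,\qquad S_\mu q=T_\mu,\\
S_\mu\zeta^{-1}=T_{\mu-1},\qquad S_\mu\phi=-(p_{-1}+\mu q_{-1})T_{\mu-2}.
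\end{gathered}
\end{equation}
Since $a_0T_\mu=(\mu+\kp)T_\mu$, we also have
$$L^F_{-1}T_\mu=\frac{\mu+\kp}{2\kp}(p_{-1}+\kp q_{-1})T_\mu,\qquad
L^F_0T_\mu=\frac{(\mu+\kp)(\mu-\kp+2)}{4\kp}\,T_\mu .$$
Substituting these in $S_\mu L^F=(L^F_{-1}-\dd L^F_0)T_\mu$ gives the key identity
\begin{equation}\label{key}
S_\mu L^F=-\frac{\mu^2-\kp^2}{4\kp}\bigl(p_{-1}+(\mu+2)q_{-1}\bigr)T_\mu
=\frac{\mu^2-\kp^2}{4\kp}\,S_{\mu+2}\,\phi .
\end{equation}

\begin{lem}\label{ker}
The Fock modules $F_\lambda,\bar F_\lambda$ satisfy the hypothesis of Lemma \ref{fock}. The kernels of $S_\kp$ and $S_{-\kp}$ on $\Pi_\lambda=F_\lambda\ot\bar F_\lambda$ are $K_\lambda\ot\bar F_\lambda$ and $F_\lambda\ot\bar K_\lambda$.
\end{lem}

\begin{proof}
By \eqref{val} and \eqref{key}, $S_\kp$ kills $\bar a$, $L^F$ and $\zeta$. So its kernel on $\Pi_\lambda$ is $K'\ot\bar F_\lambda$ for a Virasoro submodule $K'\subset F_\lambda$, which contains the highest weight vector if $\lambda\ge0$. This submodule is proper, because
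\begin{align*}
S_\kp\bigl((\zeta^\lambda)_{(-\lambda-1)}a\bigr)&=(\zeta^\lambda)_{(-\lambda-1)}S_\kp a=2\kp\,T_{\kp+\lambda}&&(\lambda\ge0),\\
\zeta^{-\lambda-1}S_\kp\zeta^\lambda&=S_\kp\zeta^{-1}=T_{\kp-1}&&(\lambda<0).
\end{align*}
Hence Lemma \ref{fock} applies. As $F_\lambda/K_\lambda$ is simple, $K'=K_\lambda$. The case of $S_{-\kp}$ is symmetric.
\end{proof}

The operators $S_{\pm\kp}$ do not kill $L$, but \eqref{key} shows how to correct them. Define
\begin{equation}\label{S}
S=S_t,\qquad
t=\sum_{\pm}\ \sum_{n\ge0}\frac{T_{\pm\kp-2n}}{n!\,(1\mp\kp)(2\mp\kp)\cdots(n\mp\kp)} .
\end{equation}

\begin{lem}\label{kills}
The operator $S$ kills $L$, $\bar L$ and $\zeta$. If $v\in\Pi_{\le\lambda}$ has component $v_\lambda$ in degree $\lambda$, then the components of $Sv$ in $\mathbb T_{\pm\kp+\lambda}$ are $S_{\pm\kp}v_\lambda$.
\end{lem}

\begin{proof}
For $\mu=\pm\kp-2n$, identity \eqref{key} reads
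$$\kp\,S_\mu L=n(n\mp\kp)\,S_{\mu+2}\,\phi-S_\mu\phi .$$
With the coefficients of \eqref{S} the sum over $n$ telescopes, so $SL=0$. By \eqref{val}, $S$ kills $\zeta$ and $\cL=L+\bar L$. The last claim holds because the terms with $n>0$ shift $\mu$ downwards.
\end{proof}

\begin{rem}
If $T_\mu$ is replaced by $\zeta^\mu$, the two series in \eqref{S} become the Bessel functions $\Gamma(1\mp\kp)\,I_{\mp\kp}(2/\zeta)$.
\end{rem}

\subsection{Bimodule structure for irrational $\kp$}

\begin{thm}\label{V2}
For $\kp\notin\Q$ the bimodule $\tF$ has a filtration \eqref{filt}. The vectors $\zeta^\lambda$, $\lambda\ge0$, generate a sub-bimodule $\tP$ of the form \eqref{sub}. It equals $\ker S$, and it is the vertex operator subalgebra generated by $L$, $\bar L$ and $\zeta$.
\end{thm}

\begin{proof}
Hypothesis (i) of Proposition \ref{blocks} holds by Lemma \ref{ker}, since $\phi$ lowers the degree. Hypothesis (ii) holds since $\phi$ commutes with $\zeta^\lambda$. The space $\Pi_\lambda$ has weights $\ge-\lambda$, so the weight spaces of $\Pi_{\le\lambda}$ are finite-dimensional; this gives (iii).

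The vertex subalgebra $\ker S$ contains $L,\bar L,\zeta$, and hence $\tP$. By Lemmas \ref{kills} and \ref{ker}, its top components lie in the spaces $K_\lambda\ot\bar K_\lambda$. By (b), $\ker S=\tP$.
\end{proof}

\subsection{Semi-infinite cohomology of $\vir$}\label{s:vircoh}
Let $\Lambda$ be generated by odd fields $b,c$ of weights $2,-1$ and ghost numbers $-1,1$, with $b(z)c(w)\sim(z-w)^{-1}$. For a Virasoro module $M$ of central charge $26$, the BRST complex \cite{FGZ} is $\Lambda\ot M$; we write $H^\bullet(M)$ for its cohomology. On $C=\Lambda\ot\Pi$ the differential is the odd derivation given by
$$Qv=\sum_{n\ge0}\frac{\dd^nc}{n!}\,\cL_{n-1}v\quad(v\in\Pi),\qquad Qc=c\,\dd c,\qquad
Qb=\cL-2b\,\dd c-(\dd b)c .$$
The vector $Qb$ is the conformal vector of $C$, so Lemma \ref{exact} applies.

As in the proof of Theorem \ref{F3}, we divide the ghost by $\zeta$. Put
$$u=\zeta^{-1},\qquad \theta=c\zeta^{-1},\qquad \rho=b\zeta,\qquad \chi=J\zeta,\quad\text{where } J=p-bc .$$
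The operator $J_0$ is the sum of $p_0$ and the ghost number.

\begin{prop}\label{big}
We have $H^\bullet(\tF)=\C[\chi]\ot\bigwedge[\theta,\eta]$, where $\eta=\dd c-cq$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{free}
Qu=\dd\theta,\qquad Q\theta=0,\qquad Q\rho=\dd\chi,\qquad Q\chi=0 .
\end{equation}
The first two relations hold because $u$ is primary of weight $1$. For the third, use $Q\zeta=c\,\dd\zeta-(\dd c)\zeta$ and
$\cL_{-2}\zeta=(p_{-1}q_{-1}+p_{-2})\zeta=\dd(p\zeta)$. They give
$$Q\rho=(Qb)\zeta-b\,Q\zeta=\dd(p\zeta)-\dd\bigl((bc)\zeta\bigr)=\dd\chi .$$
It follows that $\dd Q\chi=0$, so $Q\chi$ is central. In particular it is killed by $(bc)_{(0)}$. As it has ghost number $1$, it vanishes.

Next, $\rho$ commutes with itself and with $\zeta$. It commutes with $J$, since it has degree $1$ and ghost number $-1$ and is killed by $J_n$ for $n>0$. Hence $\rho$ commutes with $\chi$. Applying $Q$ to $\rho_{(n+1)}\chi=0$ gives $\chi_{(n)}\chi=0$ for all $n\ge0$. So $\chi$ and $\rho$ generate a commutative vertex subalgebra.

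Let $B$ be the free supercommutative algebra on the symbols $\dd^n\chi,\dd^n\rho$, $n\ge0$. Let $D\subset C$ be the commutative vertex subalgebra generated by $\zeta^{\pm1}$ and $c$. It is the free supercommutative algebra on the $\dd^nu,\dd^n\theta$, with $u$ inverted. By \eqref{free}, the product $B\ot D\to C$ is a map of complexes.

This map is bijective. Indeed, filter $C$ by the number of factors $\dd^np$ and $\dd^nb$ in a monomial. Every contraction removes such a factor. So the associated graded algebra is supercommutative, and is freely generated over $D$ by the $\dd^np$ and $\dd^nb$. In it, $\rho=\zeta b$ and $\chi=\zeta p-\zeta bc$. Thus the $\dd^n\rho,\dd^n\chi$ are obtained from the $\dd^nb,\dd^np$ by a triangular $D$-linear substitution with invertible diagonal entries $\zeta$, and they too are free generators.

Now $Q\dd^n\rho=\dd^{n+1}\chi$, so $B$ is a Koszul complex with cohomology $\C[\chi]$. Also $Q\dd^nu=\dd^{n+1}\theta$, so $D$ is the tensor product of $\bigwedge[\theta]$ and the de Rham complex of $\C[u^{\pm1},\dd u,\dd^2u,\dots]$. Its cohomology is $\bigwedge[\theta,\eta]$, with $\eta=u^{-1}Qu=\dd c-cq$. The K\"unneth formula completes the proof.
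\end{proof}

Since $p\zeta=\kp(L_{-1}-\bar L_{-1})\zeta$, the cocycle $\chi$ lies in $\Lambda\ot\tP$. So $\chi_{(-1)}$ acts on the BRST complexes of $\tP$, of $\tF$ and of $\mathbb E=\tF/\tP$. Put $g_1=c$ and $g_2=c\,\dd c$.

\begin{prop}\label{quot}
For $i=1,2$, the space $H^i(\mathbb E)$ is a free $\C[\chi]$-module with basis $g_i\zeta^{-1},\,g_iq$. For all other $i$ it is zero.
\end{prop}

\begin{proof}
By Theorem \ref{V2}, $S$ embeds $\mathbb E$ in $\mathbb T$ as a $\tP$-module. So the weights of $\mathbb E$ are at least $1$; let $R$ be its weight $1$ subspace. The lowest weight of $\Lambda$ is $-1$, with basis $g_1,g_2$. Hence the weight zero subcomplex is $g_1R\oplus g_2R$. Its differential vanishes, since $Q(cr)=c\,\dd c\,(1-\cL_0)r=0$ for $r\in R$. By Lemma \ref{exact}, $H^i(\mathbb E)=g_iR$ for $i=1,2$, and there is no other cohomology.

We compute the action of $\chi$ in $\Lambda\ot\mathbb T$. The vector $g_iT_\mu$ is killed by $J_n$ for $n>0$, and $J_0$ acts on it by $\mu+i$. Also $\zeta(z)T_\mu=zT_{\mu+1}+O(z^2)$. Taking the constant term of ${:}J(z)\zeta(z){:}\,g_iT_\mu$, we get
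\begin{equation}\label{shift}
\chi_{(-1)}\,g_iT_\mu=(\mu+i)\,g_iT_{\mu+1}.
\end{equation}

Let $R_{\le\lambda}$ be the image in $R$ of the weight $1$ part of $\Pi_{\le\lambda}$. Then $R_{\le-2}=0$, and $R_{\le-1}$ is spanned by $\zeta^{-1}$. For $r\in R_{\le\lambda}$, let $\sigma_\lambda(r)\in\C^2$ be the pair of coefficients of $T_{\kp+\lambda}$ and $T_{-\kp+\lambda}$ in $Sr$. By Lemmas \ref{kills} and \ref{ker} and Proposition \ref{blocks}(a), the kernel of $\sigma_\lambda$ is $R_{<\lambda}$. By \eqref{val},
$$\sigma_{-1}(\zeta^{-1})=\sigma_0(q)=(1,1).$$
The element $\chi$ maps $g_iR_{\le\lambda}$ to $g_iR_{\le\lambda+1}$. By \eqref{shift}, it multiplies $\sigma_\lambda$ by the matrix
$$\operatorname{diag}(\kp+\lambda+i,\ -\kp+\lambda+i),$$
which is invertible and not scalar. So $\chi\cdot g_i\zeta^{-1}$ and $g_iq$ have independent values of $\sigma_0$. It follows that $\chi^{\lambda+1}\cdot g_i\zeta^{-1}$ and $\chi^\lambda\cdot g_iq$ form a basis of $g_iR_{\le\lambda}/g_iR_{<\lambda}$ for every $\lambda\ge0$.
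\end{proof}

\begin{thm}\label{V3}
The isomorphisms \eqref{coh} hold for $\tF$ and $\tP$.
\end{thm}

\begin{proof}
For $\tF$ compare Proposition \ref{big} with Theorem \ref{F3}. The $\C[\chi]$-linear map $H^\bullet(\tF)\to H^\bullet(\mathbb E)$ sends
$$\theta\mapsto g_1\zeta^{-1},\qquad \eta\mapsto-g_1q,\qquad \theta\eta\mapsto g_2\zeta^{-1}.$$
By Proposition \ref{quot}, it is bijective on $H^1$. On $H^2$ it is injective, and the cokernel is freely generated by $g_2q$. The long exact sequence now shows that $H^0(\tP)=\C[\chi]$, that $H^3(\tP)$ is the free $\C[\chi]$-module on
$$\omega=Q(g_2q)=-c\,\dd c\,\dd^2c,$$
and that the other groups vanish. By Lemma \ref{exact} the cohomology is a commutative superalgebra, so it is $\C[\chi]\ot\bigwedge[\omega]$. Theorem \ref{F3} identifies it with $H^\bullet(\g;\mathbf F)$.
\end{proof}

\section{Extensions and limitations.}

The proofs of Proposition \ref{big}, and of Theorem \ref{A3} for $\hF$, do not use the irrationality of $\kp$. So the first line of \eqref{coh} holds for every $\kp\ne0$ in both cases. Our description of the subalgebras does use it, through \eqref{verma} and the separation of blocks. At nonzero integral $\kp$ one of the two series in \eqref{S} also acquires poles. We have not treated the mixed affine--Virasoro algebra from the last section of \cite{FS}, nor the conjectures on integral levels made there.

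\begin{thebibliography}{AGSYS}
\frenchspacing

\bibitem[AGSYS]{AGSYS} O. Aharony, O. Ganor, J. Sonnenschein, S. Yankielowicz, N. Sochen, Physical states in $G/G$ models and 2d gravity. hep-th/9204095.

\bibitem[Ar]{Ar} T. Arakawa, Chiral algebras of class $\mathcal S$ and Moore--Tachikawa varieties. arXiv:1811.01577.

\bibitem[AG]{AG} S. Arkhipov, D. Gaitsgory, Differential operators on the loop group via chiral algebras. Int. Math. Res. Not. 2002, no. 4, 165--210.

\bibitem[BN]{BN} C. Beem, S. Nair, Free field realisation and the chiral universal centraliser. arXiv:2208.09343.

\bibitem[BDT]{BDT} S. Berman, C. Dong, S. Tan, Representations of a class of lattice type vertex algebras. J. Pure Appl. Algebra 176 (2002), 27--47.

\bibitem[CE]{CE} C. Chevalley, S. Eilenberg, Cohomology theory of Lie groups and Lie algebras. Trans. Amer. Math. Soc. 63 (1948), 85--124.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade, R. McRae, Gluing vertex algebras. Adv. Math. 396 (2022), 108174.

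\bibitem[FF]{FF} B. Feigin, D. Fuchs, Verma modules over a Virasoro algebra. Funktsional. Anal. i Prilozhen. 17 (1983), no. 3, 91--92.

\bibitem[FP]{FP} B. Feigin, S. Parkhomenko, Regular representation of affine Kac--Moody algebras. Math. Phys. Stud. 19, Kluwer, 1996, 415--424.

\bibitem[FB]{FB} E. Frenkel, D. Ben-Zvi, Vertex algebras and algebraic curves. 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FGZ]{FGZ} I. Frenkel, H. Garland, G. Zuckerman, Semi-infinite cohomology and string theory. Proc. Nat. Acad. Sci. U.S.A. 83 (1986), 8442--8446.

\bibitem[FS]{FS} I. Frenkel, K. Styrkas, Modified regular representations of affine and Virasoro algebras, VOA structure and semi-infinite cohomology. math/0409117.

\bibitem[FZ]{FZ} I. Frenkel, M. Zhu, Vertex operator algebras associated to modified regular representations of the Virasoro algebra. arXiv:1012.5443.

\bibitem[Fu]{Fu} S. Furihata, On the Beem--Nair conjecture. arXiv:2306.01962.

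\bibitem[GMS]{GMS} V. Gorbounov, F. Malikov, V. Schechtman, On chiral differential operators over homogeneous spaces. Int. J. Math. Math. Sci. 26 (2001), 83--106.

\bibitem[H]{H} J. Humphreys, Representations of semisimple Lie algebras in the BGG category $\mathcal O$. Amer. Math. Soc., 2008.

\bibitem[IK]{IK} H. Ishikawa, M. Kato, $c=1$ string as a topological model. hep-th/9304039.

\bibitem[KK]{KK} V. Kac, D. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras. Adv. Math. 34 (1979), 97--108.

\bibitem[KMS]{KMS} D. Kutasov, E. Martinec, N. Seiberg, Ground rings and their modules in 2D gravity with $c\le1$ matter. hep-th/9111048.

\bibitem[LL]{LL} J. Lepowsky, H. Li, Introduction to vertex operator algebras and their representations. Birkh\"auser, 2004.

\bibitem[LZ]{LZ} B. Lian, G. Zuckerman, Semi-infinite homology and 2D gravity. I. Comm. Math. Phys. 145 (1992), 561--593.

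\bibitem[LR]{LR} P. Llatas, S. Roy, $c_M<1$ string theory as a constrained topological sigma model. hep-th/9410233.

\bibitem[MY]{MY} R. McRae, J. Yang, An $\mathfrak{sl}_2$-type tensor category for the Virasoro algebra at central charge $25$ and applications. arXiv:2202.07351.

\bibitem[Wa]{Wa} M. Wakimoto, Fock representations of the affine Lie algebra $A_1^{(1)}$. Comm. Math. Phys. 104 (1986), 605--609.

\bibitem[Wi]{Wi} E. Witten, Ground ring of two-dimensional string theory. Nucl. Phys. B373 (1992), 187--213.

\bibitem[WZ]{WZ} E. Witten, B. Zwiebach, Algebraic structures and differential geometry in 2D string theory. Nucl. Phys. B377 (1992), 55--112.

\bibitem[Z]{Z} M. Zhu, Vertex operator algebras associated to modified regular representations of affine Lie algebras. math/0611517.

\end{thebibliography}
\end{document}
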